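# Parallel Algorithms for Covering with Submodular Cost and Arbitrary Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a parallel (Las Vegas RNC) $\delta$-approximation algorithm for minimizing a non-decreasing submodular cost subject to arbitrary monotone covering constraints, each depending on at most $\delta$ variables. The ratio is exactly that of the sequential greedy algorithm. With $n$ variables and $m$ constraints, the algorithm takes $O(\log^4(n+m))$ rounds of queries, regardless of $\delta$ and of the range of the costs. This settles a question left open by Koufogiannakis and Young. For Submodular Vertex Cover it gives ratio 2, the best constant achievable with polynomially many queries. For covering mixed integer programs, facility location and their probabilistic variants, the algorithm is deterministic. The paper also shows that, for any fixed $\alpha>2$, the number of query rounds needed to $\alpha$-approximate Submodular Vertex Cover is $O(\log n)$ and $\Omega(\log n/\log\log n)$.

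## 1 Background and results

A greedy approximation algorithm makes its decisions one at a time, and each decision depends on the earlier ones. A basic question in parallel and distributed computing is whether the same guarantee can be had in poly-logarithmically many rounds. Koufogiannakis and Young [15] studied this question for a very general class of covering problems. They answered it for the class (with locally computable costs) in the distributed setting. In the parallel setting they handled linear costs with two variables per constraint and left the general case open. This paper solves the general case.

The algorithms access the instance through queries. In each *round* they make polynomially many queries at once. Except in Section 3, the computation between rounds is in NC, so the algorithms are in RNC whenever the queries can be answered in NC. They are *Las Vegas*: they report failure with exponentially small probability, and otherwise the guarantee holds with certainty.

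### 1.1 Covering Problems

An instance of **Submodular-cost Covering** [14] has a cost function $c$ on $[0,\infty]^n$ and a set $\mathcal C$ of $m$ constraints. The cost is non-negative, non-decreasing, continuous and submodular:
$$c(x)+c(x')\ge c(x\wedge x')+c(x\vee x').$$
Each constraint $S\in\mathcal C$ is an upward-closed set of vectors that depends only on a given non-empty set $\mathrm{vars}(S)$ of at most $\delta$ variables. The goal is a minimum-cost vector lying in every $S$. Assume that $\delta\ge2$ and that there is an optimal solution $x^*$, of finite cost OPT.

Special cases include the following.

- **Submodular Set Cover.** Given a non-decreasing submodular set function $g$ and $m$ sets of size at most $\delta$, find a set $C$ meeting all of them and minimizing $g(C)$. Here $c(x)=\int_0^1 g(\{j:x_j\ge\sigma\})\,d\sigma$, and each constraint requires one of its variables to be at least 1. The case $\delta=2$ is **Submodular Vertex Cover**.
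- **CMIP** (covering mixed integer programs with variable upper bounds), non-metric **Facility Location**, and their two-stage **probabilistic** variants, as defined in [15].

Let $e_j$ be the $j$th unit vector. For $\beta\ge0$ define
$$t_j(\beta)=\max\{t: c(te_j)-c(0)\le\beta\},\qquad t(\beta)=(t_j(\beta))_j,\qquad \beta_S=\inf\{\beta:t(\beta)\in S\}.$$
A query asks for $c(x)$, whether $x\in S$, for $t_j(\beta)$, or for $\beta_S$. The last two are the operations in the first step of the sequential algorithm [14]. They are used here only at the start, to discretize the problem.

**Related work.** The greedy algorithm of [14] is a sequential $\delta$-approximation algorithm for the whole class. Iwata and Nagano [11] obtain ratio $\delta$ for Submodular Set Cover by convex programming and by a primal-dual method.

For linear costs, Khuller, Vishkin and Young [13] give a parallel $(1+\varepsilon)\delta$-approximation algorithm for Weighted Set Cover that takes $O(\delta\log m\log(1/\varepsilon))$ rounds. Ben-Basat et al. [3] give faster distributed algorithms. Koufogiannakis and Young [15] give an RNC 2-approximation algorithm for CMIP with $\delta=2$. Their distributed algorithm for general $\delta$ runs the sequential algorithm inside each cluster of a network decomposition, so it gives no parallel speed-up. For general submodular costs, no poly-logarithmic-round algorithm with ratio $O(\delta)$ seems to have been published.

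**Lower bounds.** No algorithm making polynomially many queries approximates Submodular Vertex Cover within a constant below 2 [8, 11]. For neighboring problems, the optimal guarantee is known to be out of reach in parallel. Exact submodular minimization needs polynomially many rounds [4]. Maximization within $1-1/e-\varepsilon$ needs a number of rounds polynomial in $1/\varepsilon$ [17].

| problem | ratio | rounds or class | where |
|---|---|---|---|
| Weighted Set Cover | $(1+\varepsilon)\delta$ | $O(\delta\log m\log(1/\varepsilon))$ | [13] |
| CMIP with $\delta=2$ | 2 | RNC | [15] |
| Submodular-cost Covering | $\delta$ | sequential | [14] |
| Submodular-cost Covering | $\delta$ | $O(\log^4(n+m))$, RNC | here |
| CMIP, Facility Location, probabilistic variants | $\delta$ | NC | here |
| Submodular Set Cover | $(1+\varepsilon)\delta$ | $O(\delta\varepsilon^{-1}\log(n+m))$ | here |
| Submodular Vertex Cover | any constant | $\Omega(\log n/\log\log n)$ | here |

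*Table 1. Parallel complexity of covering problems.*

**New results.**

- Section 3 gives a $(1+\varepsilon)\delta$-approximation algorithm for Submodular Set Cover that takes $O(\delta\varepsilon^{-1}\log(n+m))$ rounds.
- Section 4 gives the main result, a $\delta$-approximation algorithm for all of Submodular-cost Covering that takes $O(\log^4(n+m))$ rounds. It also gives deterministic NC algorithms for the applications in [15].
- Section 5 gives the lower bound. For Submodular Vertex Cover and fixed $\varepsilon$, it shows that the algorithm of Section 3 is optimal up to a $\log\log n$ factor.

The results have limits. The bound for ratio exactly $\delta$ is not shown to be tight, and the number of processors is a large polynomial. The paper also does not narrow the *distributed* gap for approximate vertex cover, which lies between $\Omega(\sqrt{\log n/\log\log n})$ [16] and $O(\log n/(\log\log n)^2)$ [6].

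## 2 Greedy Steps and Random Purchases

Replace $c$ by $c-c(0)$, which can only strengthen the guarantee. Write $x[j{\leftarrow}\ell]$ for $x$ with coordinate $j$ set to $\ell$. Write $x|R$ for $x$ with the coordinates outside $R$ set to zero. Logarithms are base 2.

**Observation 1.** *Let $c$ be non-decreasing and submodular, with $c(0)=0$.*

*(a) The cost of raising coordinate $j$ from $\ell$ to $\ell'$ does not increase when the other coordinates increase.*

*(b) $c(x\vee z)-c(x)$ is non-increasing in $x$. In particular, $c(x\vee z)\le c(x)+c(z)$.*

*Proof.* Let $x\le x'$. For (a), apply submodularity to $x[j{\leftarrow}\ell']$ and $x'[j{\leftarrow}\ell]$. For (b), apply it to $x\vee z$ and $x'$, whose minimum is at least $x$. ∎

### 2.1 Sequential Algorithm

The algorithm of [14] repeatedly picks an unmet constraint and raises each of its variables by an amount that costs $\beta$, for a suitable $\beta$. The cost $c(x)$ grows by at most $\delta\beta$. At least one raise stays below $x^*$, so the residual cost $c(x\vee x^*)-c(x)$ falls by at least $\beta$. This is a local-ratio argument [2].

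If many steps are made at once, a raise can turn out cheaper than planned, because other raises have already paid for it. The residual cost is then only guaranteed to fall by the *least* amount paid among a constraint's variables. So any imbalance among the payments spoils the ratio.

The parallel algorithms regain control of the payments by buying each raise only with some probability, as in Pitt's vertex-cover algorithm [19].

### 2.2 Discretization

Let $M$ be the smallest power of two that is at least $2n$, at least $m$, and at least a sufficiently large absolute constant.

Let $\beta=\max_S\beta_S$. The vector $t(\mathrm{OPT})$ is at least $x^*$, so $\beta\le\mathrm{OPT}$. For each $\beta'>\beta$, the vector $t(\beta')$ is feasible and costs at most $n\beta'$, so $\mathrm{OPT}\le n\beta$. If $\beta=0$, return $t(0)$.

Otherwise scale the cost so that $\beta=M^5$, and put $L=M^6$. Then
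$$M^5\le\mathrm{OPT}\le L .$$
Any $\beta$ with $\beta\le\mathrm{OPT}\le2n\beta$ would serve equally well.

From now on vectors lie in the grid $\mathcal D=\{0,\dots,L\}^n$, where *level* $\ell$ of variable $j$ stands for the value $t_j(\ell)$. Call a function $f$ on $\mathcal D$ a *grid cost* if it is non-decreasing and submodular, $f(0)=0$, and raising one variable by one level increases $f$ by at most 1.

**Lemma 1.** *The function $c$ is a grid cost. There is a feasible $\tilde x\in\mathcal D$ with $c(\tilde x)\le\mathrm{OPT}+n$. For some $j$, the grid vector $s=M^4e_j$ satisfies $s\le\tilde x$ and $c(s)=M^4$.*

*Proof.* By continuity, raising variable $j$ alone to $t_j(\ell)$ costs $\min\{\ell,c(\infty e_j)\}$. By Observation 1(b), $t(0)$ has cost zero, and taking the maximum with it changes no cost. Observation 1(a) then bounds the cost of a one-level raise by 1.

Put $\tilde x_j=\lceil c(x^*_je_j)\rceil\le L$. Then $t_j(\tilde x_j)\ge x^*_j$, and by Observation 1(a) raising $x_j^*$ to this value costs at most 1. Finally, by Observation 1(b), some $j$ has $c(x_j^*e_j)\ge\mathrm{OPT}/n\ge M^4$. ∎

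In particular, $(L,\dots,L)$ is feasible.

### 2.3 Parallel Steps

The *state* is a list $X=(X^1,\dots,X^N)$ of $N=M^{20}$ grid vectors. Its cost and its *residual cost function* are
$$\mathrm{cost}(X)=\frac1N\sum_i c(X^i),\qquad f(z)=\frac1N\sum_i\big(c(X^i\vee z)-c(X^i)\big).$$
The function $f$ is a grid cost. By Observation 1(b), it can only decrease when the state is raised. For every $z$,
$$c(z)\le\mathrm{cost}(X)+f(z).\tag{1}$$

A *purchase phase* starts from a state $X$, with residual cost $f$, and a vector $a\in\mathcal D$ of *targets*. It draws independent thresholds $\theta^i_j$ uniformly from $\{1/L,2/L,\dots,1\}$. For $p\in\{0,1/L,\dots,1\}^n$, put
$$X^i(p)=X^i\vee\big(a|\{j:\theta^i_j\le p_j\}\big),\qquad \hat F(p)=\mathrm{cost}(X(p))-\mathrm{cost}(X).$$
The function $\hat F$ is non-decreasing and submodular. Its expectation is the multilinear function
$$F(p)=\mathbb E\,f(a|R),$$
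where $R$ contains each $j$ independently with probability $p_j$. Each partial derivative $\partial_jF$ lies in $[0,L]$, does not depend on $p_j$, and is non-increasing in $p$.

Call the phase *accurate* if $|\hat F(p)-F(p)|\le1$ at all $(L+1)^n$ points $p$. Each $\hat F(p)$ is an average of $N$ independent terms in $[0,nL]$. By Hoeffding's inequality and a union bound, the phase is accurate with probability at least $1-e^{-M^2}$.

The phase starts at $p=0$ and raises $p$ by steps.

> **Alg. 1: Step$(r,\tau)$**, for *offers* $r_j\ge0$ and a *cap* $\tau\ge\max_j p_j$
>
> 1. For each $j$ in parallel, let $p'_j$ be the largest multiple of $1/L$ in $[p_j,\tau]$ with $\hat F(p[j{\leftarrow}p'_j])-\hat F(p)\le r_j$.
> 2. For each $j$ in parallel, compute its *payment* $\kappa_j=\hat F(p'_{\le j},p_{>j})-\hat F(p'_{<j},p_{\ge j})$.
> 3. Set $p\leftarrow p'$.

A step takes two rounds. The next lemma holds whether or not the phase is accurate.

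**Lemma 2.** *In each step, $0\le\kappa_j\le r_j$, and $\mathrm{cost}(X(p))$ grows by $\sum_j\kappa_j$. For each $z\in\mathcal D$, the residual cost of $z$ with respect to $X(p)$ falls by at least $\sum_{j:\,a_j\le z_j}\kappa_j$.*

*Proof.* The bounds on $\kappa_j$ follow from monotonicity and Observation 1(a), and the payments telescope.

For the last claim, move from $p$ to $p'$ one coordinate at a time, in index order. By Observation 1(b), no move increases the residual cost of $z$. If $a_j\le z_j$, the $j$th move leaves every $X^i(p)\vee z$ unchanged. It therefore lowers the residual cost of $z$ by exactly $\kappa_j$. ∎

The next lemma is a dichotomy familiar from parallel submodular maximization [5, 7]: either a step achieves much of what was planned, or a marginal cost drops.

**Lemma 3.** *In an accurate phase, each step has $\kappa_j\ge(p'_j-p_j)\,\partial_jF(p')-2$. If also $r_j\ge14$ and $p'_j<\tau$, then $\partial_jF(p)\ge1$, and either $\kappa_j\ge r_j/4$ or $\partial_jF(p')\le\partial_jF(p)/2$.*

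*Proof.* The first claim holds because $F$ is linear in $p_j$ and $\partial_jF$ is non-increasing.

If $p'_j<\tau$, then raising $p_j$ by a further $1/L$ would exceed the offer. Since $\partial_jF\le L$, this gives
$$(p'_j-p_j)\,\partial_jF(p)\ge r_j-3 .$$
So $\partial_jF(p)\ge1$. If $\partial_jF(p')>\partial_jF(p)/2$, then $\kappa_j\ge(r_j-3)/2-2\ge r_j/4$. ∎

## 3 Submodular Set Cover

This section treats the simplest constraints and allows a small loss in the ratio.

Scale the cost as in Section 2.2. Delete each element $j$ with $g(\{j\})>L$, since no optimal cover contains one. Run a single purchase phase from the zero state, with $a=(L,\dots,L)$, so that $c(a|R)=g(R)$.

The algorithm keeps the total payment $K_j$ of each element and a dual variable $y_S$ for each constraint. The *load* of $j$ is $\sum_{S\ni j}y_S$. Element $j$ is *tight* if its load equals $K_j$.

> **Alg. 2: Submodular Set Cover**
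>
> 1. Set $p$, $K$ and $y$ to zero.
> 2. Until $C=\{j:p_j=1\}$ is a cover:
>    - Raise the $y_S$ one at a time, keeping each load at most $K_j$, until every constraint has a tight element.
>    - Offer $r_j=\frac\varepsilon2K_j+14$ for each tight $j$, and $r_j=0$ for the others.
>    - Do Step$(r,1)$ and add each $\kappa_j$ to $K_j$.
> 3. Return $C$.

**Theorem 1.** *For $1/M\le\varepsilon\le1$, Submodular Set Cover has a polynomial-time Las Vegas $(1+\varepsilon)\delta$-approximation algorithm that takes $O(\delta\varepsilon^{-1}\log M)$ rounds of queries.*

*Proof.* Let $C^*$ be an optimal cover. Lemma 2 with $z=a|C^*$ gives
$$\mathrm{OPT}\ge\sum_{j\in C^*}K_j\ge\sum_Sy_S .$$
Only tight elements receive payments, and loads never fall. So $K_j$ is always at most $1+\varepsilon/2$ times the load of $j$, plus 14. Every $X^i(p)$ contains $C$, so
$$g(C)\le\sum_jK_j\le(1+\varepsilon/2)\,\delta\,\mathrm{OPT}+14n\le(1+\varepsilon)\,\delta\,\mathrm{OPT}.$$

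Now suppose the phase is accurate. Consider the iterations in which $j$ is tight and ends with $p_j<1$. By Lemma 3, each one either multiplies $\frac\varepsilon2K_j+14$ by at least $1+\varepsilon/8$, or halves $\partial_jF$ from a value of at least 1.

Both $K_j$ and $\partial_jF$ are at most $L$, so there are $O(\varepsilon^{-1}\log L)$ such iterations. An uncovered constraint has such an element in every iteration. Hence the loop ends within $O(\delta\varepsilon^{-1}\log L)$ iterations. If it runs longer, report failure. ∎

## 4 Submodular-cost Covering

This section removes the $\varepsilon$, the dependence of the number of rounds on $\delta$, and the restriction on the constraints. The algorithm has three parts.

1. *Plan* finds targets that are cheap in total, yet leave each variable room to absorb a prescribed payment.
2. *Pay* makes prescribed payments almost exactly, so that nothing is lost to imbalance.
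3. The main loop pays only for constraints that the targets violate. It builds candidate solutions on the side and returns the cheapest.

### 4.1 Choosing the Targets

Fix the state, with residual cost $f$. For $a\in\mathcal D$, let $F_a$ be the function $F$ of Section 2.3 for targets $a$. Define
$$\varphi_j(a)=\int_0^1\partial_jF_a(\sigma\mathbf 1)\,d\sigma,\qquad \Psi(a)=\int_0^1\frac{F_a(\sigma\mathbf 1)}{\sigma}\,d\sigma .$$
These are the Shapley value, in Owen's form [18], and the Hart–Mas-Colell potential [9] of the game $R\mapsto f(a|R)$. The chain rule and multilinearity give
$$\sum_j\varphi_j(a)=f(a),\qquad \varphi_j(a)=\Psi(a)-\Psi(a[j{\leftarrow}0]).\tag{2}$$

Let $H=\sum_{k=1}^n1/k$. Since $\binom nk\int_0^1\sigma^{k-1}(1-\sigma)^{n-k}\,d\sigma=1/k$,
$$\Psi(a)=H\cdot\mathbb E\,f(a|R),$$
where $R$ has size $k$ with probability $1/(kH)$ and is uniform given its size. In particular $\Psi\le Hf$, a bound known from cost sharing [20].

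Plan draws $N$ independent sets $R^i$ from this distribution and uses the estimate
$$\hat\Psi(a)=\frac HN\sum_i f(a|R^i).$$
Whatever the sample, $\hat\Psi/H$ is a grid cost and $\hat\Psi\le Hf$. Call the sample *accurate* if $|\hat\Psi-\Psi|\le1$ on all of $\mathcal D$. As before, this has probability at least $1-e^{-M^2}$.

> **Alg. 3: Plan$(b)$**, for *budgets* $b_j\ge0$ with sum $B\ge M^2$
>
> 1. Draw the sets $R^i$ and set $a\leftarrow(L,\dots,L)$.
> 2. While $f(a)>4B$, update all $a_j$ simultaneously. Replace $a_j$ by the least level $\ell\le a_j$ with
> $$\hat\Psi(a[j{\leftarrow}\ell])-\hat\Psi(a[j{\leftarrow}0])\ge b_j .$$
> If there is no such level, leave $a_j$ unchanged.
> 3. Return $a$. Report failure instead if the loop exceeds $1+2H\ln(HnL)$ iterations.

**Lemma 4.** *Plan takes $O(\log^2M)$ rounds, and any vector $a$ that it returns has $f(a)\le4B$. If its sample is accurate, it does not fail, and $\varphi_j(a)\ge b_j-2$ for every $j$ with $a_j<L$.*

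*Proof.* The first sentence is immediate. Write $\hat\varphi_j(a)=\hat\Psi(a)-\hat\Psi(a[j{\leftarrow}0])$.

The loop maintains, for every $j$, that $a_j=L$ or $\hat\varphi_j(a)\ge b_j$. Indeed, if a level qualifies for $j$, then by Observation 1(a) it still qualifies after the other coordinates are lowered. If none qualifies, then $\hat\varphi_j(a)<b_j$, so $a_j=L$. With accuracy, this invariant gives the claim about $\varphi_j$.

Consider an iteration that changes $a$ to $a'$. One level changes $\hat\Psi$ by at most $H$, so for every $j$
$$\hat\Psi(a[j{\leftarrow}a'_j])-\hat\Psi(a[j{\leftarrow}0])\le b_j+H .$$
Observation 1(a), then accuracy and (2), give
$$\begin{aligned}\hat\Psi(a)-\hat\Psi(a')&\ge\sum_j\big(\hat\Psi(a)-\hat\Psi(a[j{\leftarrow}a'_j])\big)\\&\ge\sum_j\big(\hat\varphi_j(a)-b_j-H\big)\ \ge\ f(a)-B-n(H+2).\end{aligned}$$

Since $n(H+2)\le B<f(a)/4$, the drop is at least $f(a)/2$. This is at least $\hat\Psi(a)/(2H)$ and more than 1. So each iteration starts with $\hat\Psi(a)>1$ and multiplies $\hat\Psi(a)$ by at most $1-1/(2H)$. Initially $\hat\Psi(a)\le HnL$, so the loop ends in time. ∎

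### 4.2 Making Exact Payments

Pay raises the cap gradually. A variable whose target is shared with many others can then collect its payment while the others are still bought with small probability.

> **Alg. 4: Pay$(a,w)$**, for targets $a$ and amounts $w_j\ge0$
>
> 1. Start a purchase phase with targets $a$, and set $r\leftarrow w$.
> 2. For $\tau=1/L,\,2/L,\,4/L,\dots,1$, repeat $5\log L+2$ times: do Step$(r,\tau)$ and set $r\leftarrow r-\kappa$.
> 3. If some $r_j>14$, report failure. Otherwise set $X\leftarrow X(p)$.

**Lemma 5.** *Pay takes $O(\log^2M)$ rounds. If it does not fail, the total payment of each $j$ lies in $[w_j-14,\,w_j]$. It does not fail if its phase is accurate and each $j$ with $w_j>0$ has $w_j\ge M^2$ and $\varphi_j(a)\ge4w_j-2$.*

*Proof.* By Lemma 2, each $r_j$ stays non-negative, so only the last claim needs proof. Suppose that $r_j>14$ at the end, and hence throughout.

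Call a step *short* if it leaves $p_j<\tau$. The product $r_j\cdot\partial_jF(p)$ never increases. It starts at no more than $L^2$, because $4w_j-2\le\varphi_j(a)\le L$. By Lemma 3, it exceeds 1 before each short step, and each short step multiplies it by at most $3/4$. So there are fewer than $5\log L+2$ short steps.

It follows that $p_j$ reaches every cap $\tau$, and rises by at least $\tau/2$ while that cap is in force. During that time all coordinates of $p$ are at most $\tau$. Let $P=O(\log^2M)$ be the total number of steps. By Lemma 3, the total payment of $j$ is at least
$$\sum_\tau\frac\tau2\,\partial_jF(\tau\mathbf 1)-2P .$$

Split the integral defining $\varphi_j(a)$ at the caps. Since $\partial_jF$ is non-increasing and at most $L$,
$$\varphi_j(a)\le1+\sum_\tau\tau\,\partial_jF(\tau\mathbf 1).$$
So the total payment is at least $(4w_j-3)/2-2P\ge w_j$. This contradicts $r_j>14$. ∎

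### 4.3 Parallel Implementation

For a set $Q$ of constraints, let $\deg_Q(j)$ be the number of them that depend on variable $j$. Let $Y$ be the set of powers of two from $M^2$ to $M^7$. Let $T=1+\lceil65\ln(128M^7)\rceil$.

> **Alg. 5: Cover$(s)$**, for a starting vector $s\in\mathcal D$
>
> Set every $X^i\leftarrow s$. For each *pass* $t=1,\dots,T$, set $z^t\leftarrow0$ and $Q\leftarrow\mathcal C$, and repeat the following until $Q$ is empty.
>
> 1. For all $y\in Y$ in parallel, compute $a^y=\text{Plan}(4y\deg_Q)$.
> 2. Let $y$ be the least element of $Y$ for which $a^y$ satisfies at least half of $Q$.
> 3. If $y>M^2$:
>    - Let $a=a^{y/2}$, and let $Q'$ be the constraints in $Q$ that $a$ violates.
>    - Let $w_j=\frac y2\deg_{Q'}(j)$ if $a_j<L$, and $w_j=0$ otherwise.
>    - Do Pay$(a,w)$.
> 4. Set $z^t\leftarrow z^t\vee a^y$, and remove from $Q$ the constraints that $a^y$ satisfies.
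>
> Return the cheapest of $z^1,\dots,z^T$.

The state carries over from pass to pass. The full algorithm runs Cover$(M^4e_j)$ for all $j$ in parallel and returns the cheapest result. It reports failure if any subroutine does.

**Theorem 2.** *Submodular-cost Covering has a Las Vegas $\delta$-approximation algorithm that takes $O(\log^4(n+m))$ rounds of polynomially many queries, with NC computation between rounds.*

The following lemma is the core of the proof.

**Lemma 6.** *Unless it fails, Cover$(s)$ returns a feasible $z$ with*
$$c(z)\le c(s)+\delta\big(c(s\vee\tilde x)-c(s)+33M^3\big).$$

*Proof.* First, line 2 is well defined. For $y=M^7$, each variable that occurs in $Q$ has budget above $HL$, so Plan leaves it at level $L$. Then $a^y$ satisfies all of $Q$.

Each pass therefore has at most $1+\log m$ iterations, and each $z^t$ is feasible. Define the *gain* of an iteration to be $d=\frac y2|Q'|$ if it calls Pay, and $d=0$ otherwise. Let $D_t$ be the total gain of pass $t$, and let $V=\sum_tD_t$.

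*The gains bound the optimum from below.* Consider a call to Pay. Each $S\in Q'$ is satisfied by $\tilde x$ and violated by $a$. So it has a variable $j$ with $a_j<\tilde x_j\le L$. Hence
$$\sum_{j:\,a_j<\tilde x_j}w_j\ge d .$$
By Lemmas 2 and 5, the call lowers $f(\tilde x)$ by at least $d-14n$. There are $O(\log^2M)$ calls, and $f(\tilde x)$ stays non-negative. Therefore
$$V\le c(s\vee\tilde x)-c(s)+M^2\le2M^7.\tag{3}$$

*The gains bound the candidates from above.* A call to Pay raises $\mathrm{cost}(X)$ by at most $\sum_jw_j\le\delta d$.

By Lemma 4, the vector $a^y$ chosen in line 2 has $f(a^y)\le16\delta y|Q|$ when it is computed. If $y>M^2$, then $|Q'|>|Q|/2$ by the choice of $y$, so $f(a^y)\le64\delta d$. If $y=M^2$, then $f(a^y)\le16\delta M^2|Q|$. Since $|Q|$ at least halves in each iteration, terms of the second kind sum to at most $32\delta M^3$ over a pass.

The residual cost is subadditive and only decreases with time. Applying (1) at the end of pass $t$ gives
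$$c(z^t)\le c(s)+\delta\big(D_1+\dots+D_t+64D_t+32M^3\big).\tag{4}$$

*Some candidate is paid for by later gains.* Let $V_t=D_t+\dots+D_T$, with $V_{T+1}=0$. The claim is that
$$64D_t\le V_{t+1}+1\quad\text{for some }t.$$
If this fails for every $t<T$, then $V_{t+1}\le\frac{64}{65}V_t$ for every $t<T$. By (3) and the choice of $T$, it follows that $D_T=V_T\le1/64$, so the claim holds for $t=T$.

For a $t$ as in the claim, (4) gives $c(z^t)\le c(s)+\delta(V+1+32M^3)$. Now apply (3). ∎

*Proof of Theorem 2.* Take the vector $s$ from Lemma 1. By Lemma 6, the solution returned costs at most
$$M^4+\delta\big(\mathrm{OPT}+n-M^4+33M^3\big)\ \le\ \delta\,\mathrm{OPT}+34\delta M^3-(\delta-1)M^4 .$$
This is at most $\delta\,\mathrm{OPT}$, because $\delta-1\ge\delta/2$ and $M\ge68$. The argument uses no assumption about the samples, only that no subroutine reported failure.

Suppose now that all samples and phases are accurate. Plan does not fail, by Lemma 4. In line 3, each $j$ with $w_j>0$ has $w_j\ge M^2$ and $a_j<L$, so Lemma 4 gives
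$$\varphi_j(a)\ge2y\deg_Q(j)-2\ge4w_j-2 .$$
Thus Pay does not fail, by Lemma 5. There are at most $M^2$ subroutine calls in all, each with fresh randomness. So the failure probability is at most $M^2e^{-M^2}$.

There are $O(\log M)$ passes, each of $O(\log M)$ iterations, each of $O(\log^2M)$ rounds. Between rounds the algorithm only forms sums, averages and comparisons of polynomially many values. ∎

### 4.4 Applications

Randomness is used only to estimate expectations. When these have closed forms, it can be removed.

**Corollary 1.** *For every $\delta\ge2$, which may grow with the input, there are deterministic NC $\delta$-approximation algorithms for CMIP, Facility Location, probabilistic CMIP and probabilistic Facility Location.*

*Proof.* Represent the state as the distribution of a random grid vector with independent coordinates. A purchase phase preserves this form: coordinate $j$ is raised to at least $a_j$, independently, with probability $p_j$. Use $F$ and $\Psi$ in place of $\hat F$ and $\hat\Psi$. The proofs above go through with expectations in place of averages, and nothing can fail.

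Each value of $f$ or $F$ is a difference of two terms $\mathbb E\,c(Z)$, where $Z$ has independent coordinates with known distributions. The value $\Psi(a)$ is obtained by interpolating the polynomial $\sigma\mapsto F_a(\sigma\mathbf 1)$, which has degree at most $n$.

In the formulations of [15], each of these problems has a cost of the form
$$c(x)=\sum_k\lambda_k\,\mathbb E\max_{j\in A_k}\xi_{kj}x_j ,$$
where, for each $k$, the $\xi_{kj}$ are independent 0/1 variables, possibly constant. Each variable can be capped at a finite value beyond which it does not help any constraint. Then $\mathbb E\,c(Z)$ is computed in NC by multiplying distribution functions.

Testing a constraint is arithmetic, and $t_j(\beta)$ is a division. It remains to find the scale $\beta$. If $t(0)$ is feasible, return it. Otherwise feasibility of $t(\beta)$ changes between $2^{-q}$ and $2^q$, for some $q$ polynomial in the input size. Test all powers of two in this range in parallel. The largest one for which $t(\beta)$ is infeasible satisfies $\beta\le\mathrm{OPT}\le2n\beta$. ∎

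## 5 A Lower Bound for Submodular Vertex Cover

This section shows that nearly logarithmically many rounds are needed, even when the graph is a matching and the cost is a matroid rank function. The instance hides its structure in layers of geometrically decreasing size, as in the lower bounds of Karp, Upfal and Wigderson [12] and of Balkanski and Singer [1].

**Theorem 3.** *Let $1\le\alpha\le\sqrt n$. Any randomized algorithm that makes polynomially many queries and, with probability at least $1/2$, $\alpha$-approximates Submodular Vertex Cover on $n$ disjoint edges takes $\Omega(\log n/\log(\alpha\log n))$ rounds.*

*Proof.* A query to $c$ amounts to at most $2n$ simultaneous queries to $g$. All singletons will have cost 1, so the other kinds of query reveal nothing. Put
$$r=\lceil\log^2n\rceil,\qquad K=16\lceil\alpha\rceil\lceil\log n\rceil,\qquad B=Kr/8,\qquad h=\Big\lfloor\frac{\log(n/r)}{\log K}\Big\rfloor .$$

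Independently for each edge, choose a *layer* in $\{1,\dots,h\}$ with $\Pr[\text{layer}\ge i]=K^{1-i}$. Also choose a uniformly random *good* endpoint, and call the other endpoint *bad*. Let $G_i$ be the set of good endpoints in layer $i$. Define
$$g_t(A)=\min\Big\{B,\ \Big|A\setminus\bigcup_{i\le t}G_i\Big|+\sum_{i\le t}\min\{|A\cap G_i|,r\}\Big\}.$$
The cost is $g=g_h$, the rank function of a truncated partition matroid. Note that $g\le g_t\le B$. The good endpoints form a cover of cost at most $hr<B/\alpha$.

Let $I_t$ record which edges lie in each layer $i\le t$, together with their good endpoints. Then $I_t$ determines $g_t$.

Let $t<h$, and let $A$ be a set determined by $I_{t-1}$. Condition on $I_{t-1}$, and let $k$ be the number of edges of layer at least $t$ that meet $A$. Chernoff bounds show that $g(A)=g_t(A)$ with probability at least $1-e^{-r/6}$, in each of two cases.

**Case 1:** $k\le4B$. The number of these edges with layer above $t$ has mean $k/K\le r/2$. With the stated probability it is at most $r$, and then $g(A)=g_t(A)$.

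**Case 2:** $k>4B$. Each of these edges has its bad endpoint in $A$ with probability at least $1/2$, independently. With the stated probability $A$ contains at least $B$ bad endpoints, and then $g(A)=g_t(A)=B$.

Fix the coins of an algorithm that takes fewer than $h$ rounds. Run it with the queries of round $t$ answered by $g_t$. Those queries are then determined by $I_{t-1}$. By a union bound, with probability $1-o(1)$ every answer agrees with $g$, so this run coincides with the true one.

The output of this run is determined by $I_{h-1}$. Layer $h$ has expected size $nK^{1-h}\ge8B$, so with probability $1-o(1)$ it has more than $4B$ edges. If the output is a cover, it meets all of them. As in Case 2, it then costs $B>\alpha\,\mathrm{OPT}$ with probability $1-o(1)$. ∎

## References

1. E. Balkanski, Y. Singer. The adaptive complexity of maximizing a submodular function. STOC 2018.
2. R. Bar-Yehuda, S. Even. A local-ratio theorem for approximating the weighted vertex cover problem. *Annals of Discrete Mathematics* 25, 1985.
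3. R. Ben-Basat, G. Even, K. Kawarabayashi, G. Schwartzman. Optimal distributed covering algorithms. DISC 2019; arXiv:1902.09377.
4. D. Chakrabarty, Y. Chen, S. Khanna. A polynomial lower bound on the number of rounds for parallel submodular function minimization. FOCS 2021.
5. C. Chekuri, K. Quanrud. Submodular function maximization in parallel via the multilinear relaxation. SODA 2019.
6. P. Davies-Peck. Distributed approximate maximum matching and minimum vertex cover via generalized graph decomposition. arXiv:2605.13264, 2026.
7. A. Ene, H. L. Nguyen. Submodular maximization with nearly-optimal approximation and adaptivity in nearly-linear time. SODA 2019.
8. G. Goel, C. Karande, P. Tripathi, L. Wang. Approximability of combinatorial problems with multi-agent submodular cost functions. FOCS 2009.
9. S. Hart, A. Mas-Colell. Potential, value, and consistency. *Econometrica* 57, 1989.
10. W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 1963.
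11. S. Iwata, K. Nagano. Submodular function minimization under covering constraints. FOCS 2009.
12. R. M. Karp, E. Upfal, A. Wigderson. The complexity of parallel search. *Journal of Computer and System Sciences* 36, 1988.
13. S. Khuller, U. Vishkin, N. Young. A primal-dual parallel approximation technique applied to weighted set and vertex covers. *Journal of Algorithms* 17, 1994.
14. C. Koufogiannakis, N. E. Young. Greedy Δ-approximation algorithm for covering with arbitrary constraints and submodular cost. *Algorithmica* 66, 2013.
15. C. Koufogiannakis, N. E. Young. Distributed algorithms for covering, packing and maximum weighted matching. *Distributed Computing* 24, 2011; arXiv:2005.13628.
16. F. Kuhn, T. Moscibroda, R. Wattenhofer. Local computation: lower and upper bounds. *Journal of the ACM* 63, 2016.
17. W. Li, P. Liu, J. Vondrák. A polynomial lower bound on adaptive complexity of submodular maximization. STOC 2020.
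18. G. Owen. Multilinear extensions of games. *Management Science* 18, 1972.
19. L. Pitt. A simple probabilistic approximation algorithm for vertex cover. Technical report, Yale University, 1985.
20. T. Roughgarden, M. Sundararajan. Quantifying inefficiency in cost-sharing mechanisms. *Journal of the ACM* 56, 2009.
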